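# Dyson's Brownian Motion and Parametric Level Dynamics beyond the Threefold Way

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $N$ we construct an explicit ensemble of pairs of $N\times N$ Hermitian matrices such that the eigenvalues of $H_0+xV$ obey Dyson's Fokker–Planck equation with $\beta=3/2$. All correlations between two values of the parameter then coincide exactly with space-time correlations of the Calogero model at this coupling. For general $N$, such a correspondence was known only at $\beta=1,2,4$. The ensemble is the Gaussian unitary one, reweighted by the theta function, periods and discriminant of the spectral curve. We also find the joint law of the levels at any number of parameter values, and a Fokker–Planck equation that it satisfies.

---

Simons, Lee and Altshuler [1] observed that the levels of a disordered system at two values of an external parameter are correlated like the particles of an inverse square gas at two different times. Narayan and Shastry [2] made this exact for matrices of any size (see also Beenakker [3]). They showed that, for Gaussian $V$, the eigenvalue distribution of $H_0+xV$ obeys the Fokker–Planck equation of Dyson's Brownian motion [4], and that the agreement stops at two values of $x$. Their argument uses real, complex or quaternion matrices, so it reaches only $\beta=1,2,4$. The gas itself exists at every coupling, and its dynamical correlations have been computed for rational $\beta$ [5]. Matrix models for other $\beta$ have been found since. Tridiagonal matrices give the static distribution [6], and several constructions give the dynamics by driving a matrix with fresh noise at each instant [7]. To our knowledge, none has the defining feature of Ref. [2], a single quenched perturbation that acts linearly.

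In this paper we prove that the full two-parameter correspondence holds at a fourth coupling, $\beta=3/2$. We first derive an integration by parts formula on the space of spectral curves, in which the coupling is fixed by the rank of a lattice. We then show that singular curves contribute no boundary term. Dyson's equation follows, together with its extension to many values of the parameter.

The equation in question is

$$
\frac{\partial P}{\partial\tau}=\sum_i\frac{\partial^2P}{\partial\lambda_i^2}-\sum_{i\ne j}\frac{\partial}{\partial\lambda_i}\Big[\frac{\beta P}{\lambda_i-\lambda_j}\Big]+\sum_i\frac{\partial(\lambda_iP)}{\partial\lambda_i}.\tag{1}
$$

It is equivalent to the Calogero model in imaginary time [2], with the width $a$ of the confining well set to one. Without the last term its generator is

$$\mathcal L=\sum_i\partial_i^2+\beta\sum_{i\ne j}(\lambda_i-\lambda_j)^{-1}\partial_i .$$

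Our ensemble is built from the polynomial $p(z,x)=\det(z-H_0-xV)$. Let $F$ be its discriminant as a plane curve of degree $N$. Outside the null set $F=0$, the projective curve $p=0$ is smooth, of genus $g=(N-1)(N-2)/2$. There $V$, and $H_0+xV$ for every real $x$, have simple spectra. The holomorphic differentials are $m_k\,ds$, where $ds=dx/p_z$ and the $m_k$ are the monomials of degree at most $N-3$. Choose canonical cycles $a_j,b_j$ such that complex conjugation reverses the $a_j$. Put $\Omega_{kj}=\oint_{a_j}m_k\,ds$, let $\omega_j=\sum_k(\Omega^{-1})_{jk}m_k\,ds$ be the normalized differentials, and let $T$ be the Riemann matrix. The theta function is $\theta(e)=\sum_{n\in\mathbb Z^g}\exp(i\pi\, nTn+2\pi i\,n\cdot e)$.

We use the following classification [8,9]. Suppose that the curve is smooth and that $p$ has only real roots $z$ for real $x$. Then the Hermitian pairs with this $p$, up to a common unitary conjugation, correspond one to one to the points $e$ of a real torus in the Jacobian. The correspondence is through the line bundle of eigenvectors, and $\theta$ does not vanish on the torus. The real symmetric pairs correspond to its $2^g$ half periods $\varepsilon$, and depend analytically on $p$.

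With our cycles the torus is $\mathbb R^g/\mathbb Z^g$, because any other translate by a half period contains an odd half period, where $\theta=0$. The real points divide the curve in two, so $2\,\mathrm{Re}\,T$ is an integer matrix with even diagonal [10]. Hence $\theta$ is real on the torus, and it is positive because its mean is one. Moreover

$$
\vartheta\equiv\int\theta(e)^2\,de=\sum_{n\in\mathbb Z^g}e^{-2\pi\,n(\mathrm{Im}\,T)n}.\tag{2}
$$

Define

$$
Z=|\det\Omega|^{-1/2}|F|^{-1/12},\qquad w(H_0,V)=\theta(e)^2Z^3,\tag{3}
$$

with $\theta=\det\Omega=1$ when $N=2$. These quantities do not depend on the remaining freedom in the cycles. They are also unchanged when $H_0$ and $V$ are exchanged or rotated into each other. The ensemble is

$$
w(H_0,V)\,e^{-Q/2}\,dH_0\,dV,\qquad Q=\mathrm{Tr}\,H_0^2+\mathrm{Tr}\,V^2,\tag{4}
$$

where $dH_0\,dV$ is the flat measure on Hermitian pairs.

*Our result is that, for every $N\ge2$, the measure (4) is finite and has the following properties after normalization. Write $H(\phi)=H_0\cos\phi+V\sin\phi$, and let $|\phi|<\pi/2$ and $\tau=-\ln\cos\phi$.*

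*(i) Given almost any $H_0$, the eigenvalue distribution of $H(\phi)$ is the solution of Eq. (1) with $\beta=3/2$ that starts from the eigenvalues of $H_0$.*

*(ii) For every $\bar\phi$, the spectra of $H(\bar\phi)$ and $H(\bar\phi+\phi)$ have the equilibrium two-time distribution of Eq. (1) with $\beta=3/2$ and time difference $\tau$.*

*(iii) The polynomial $p$, which encodes the levels at all parameter values, has density proportional to*

$$
\vartheta\,|\det\Omega|^{-1/2}|F|^{-1/4}\,e^{-Q/2}\tag{5}
$$

*on the polynomials whose roots $z$ are real for real $x$.*

Multiplying both matrices by $a$ and putting $\phi=x/a$ restores the units of Ref. [2], in which $\tau=-a^2\ln\cos(x/a)\to x^2/2$ for large $N$.

We begin the proof by transferring the flat measure to the curves. Let $q=(z_q,x_q)$ be a real point of the curve, that is, a level of $H_0+x_qV$. When $p$ varies we follow it at fixed $x_q$. Let $P_q$ be its spectral projector, and let

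$$X=\sum_{\lambda_j\ne z_q}(z_q-\lambda_j)^{-1}=\frac{p_{zz}}{2p_z}(q),$$

the sum running over the other levels at $x_q$. In the metric $\mathrm{Tr}\,H^2$, the gradient of $z_q$ with respect to $H_0$ is $P_q$. Its Laplacian is $2X$ for Hermitian matrices and $X$ for real symmetric ones. For a second point $r=(z,x)$ one has [11]

$$
\mathrm{Tr}\,P_qP_r=u\,\frac{W_e(q,r)}{dx_q\,dx},\qquad W_e=B+\sum_{ij}\partial_i\partial_j\ln\theta(e)\,\omega_i(q)\omega_j(r).\tag{6}
$$

Here $u=(x-x_q)^2$, and $B$ is the symmetric bidifferential with a unit double pole on the diagonal and zero $a$-periods.

From now on, differentials at $q$ are divided by $dx_q$ and those at other points by $ds$, so that they become functions. Without arguments, $B$ and $W_e$ denote the resulting functions of $r$. We hold fixed the spectrum of $V$, which is the top degree part of $p$. A variation $\delta p=-\mu$, with $\mu$ a polynomial of degree at most $N-1$, moves the level at $r$ by $\mu/p_z$. We write $\partial_\mu$ for the corresponding vector field. By Eq. (6), the change $\delta H_0=P_q$ is $\mu=uW_e$.

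Take $V$ diagonal and give $H_0$ the Poisson bracket $\{f_1,f_2\}=i\,\mathrm{Tr}\,V[\nabla f_1,\nabla f_2]$. The diagonal entries of $H_0$ are Casimirs, and the Liouville measure of the other entries is flat. The level $z_q$ generates the Lax flow $\pm i[V,P_q]$. By the standard linearization of such flows [12], it preserves $p$ and moves $e$ with velocity $\kappa\,\omega(q)$, where $\kappa$ is a universal constant. Since $\delta z_q=-\delta p(q)/p_z$, the coefficient of $m_k$ in $p$ gives $e_j$ the velocity $-\kappa(\Omega^{-1})_{jk}$.

The coefficients of degree $N-1$ are linear in the Casimirs. Those of degree $N-2$ are, up to Casimirs, linear in the generators of conjugation by diagonal unitary matrices. After the unitary group is integrated out, Liouville's theorem therefore gives

$$
dH_0\,dV\;\to\;\mathrm{const}\cdot|\det\Omega|\,dp\,de .\tag{7}
$$

The prefactor can depend only on the spectrum of $V$. By the exchange symmetry it can also depend only on that of $H_0$, so it is indeed constant. Property (iii) follows from Eqs. (2), (3) and (7), once the measure is known to be finite.

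We say that a density $D(p)$ and a bidifferential $W$ have *coupling* $\beta$ if, for every real $q$,

$$
\mathrm{div}\,(D\,\partial_{uW})=\beta XD,\tag{8}
$$

where the divergence is taken in the coefficients of $p$. Two examples come from integrating $\nabla z_q\cdot\nabla\psi(p)$ by parts in flat matrix space. The mean of $W_e$ over the torus is $B$, so Hermitian matrices show that $(|\det\Omega|,B)$ has coupling 2. The classes of real symmetric pairs form a space of the same dimension as the polynomials, so the sheet $\varepsilon$ contributes a smooth positive density $\rho_\varepsilon(p)$. The pair $(\rho_\varepsilon,W_\varepsilon)$ has coupling 1.

To find further solutions of Eq. (8) we need the variation of $Z$. We may assume that the branch points, where $p_z=0$, are simple, since the final identity extends by continuity. A dot denotes $d/ds=p_z\partial_x-p_x\partial_z$, and $h=p_{xx}p_{zz}-p_{xz}^2$. For $f$ regular at the branch points, put

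$$
R[f]=\sum_{p_z=0}\mathrm{Res}\,\frac{f\,ds}{p_xp_z}=-\sum_{p_z=0}\frac{f}{p_x^2\,p_{zz}} .\tag{9}
$$

Let $f_1$ and $f_2$ be regular at the branch points, with $f_2$ meromorphic and $O(x^{2N-4})$ at infinity. The residue theorem gives

$$
R[f_1p_z+f_2p_x]=-\sum_{\text{finite poles of }f_2}\mathrm{Res}\,\frac{f_2\,ds}{p_z}.\tag{10}
$$

We write $\simeq$ for equality up to $f_1p_z+f_2p_x$ with $f_2$ a polynomial of degree at most $N-3$. Such terms drop out of $R[\mu\,\cdot\,]$. Under $\partial_\mu$ a branch point moves by $\delta x=\mu/p_x$, so Rauch's variational formulas [13] read

$$
\partial_\mu\omega_j(r')=R[\mu\,\omega_jB(r',\cdot)],\qquad \partial_\mu T_{ij}=2\pi i\,R[\mu\,\omega_i\omega_j].\tag{11}
$$

We shall also use the kernel

$$
K(r',r)=\frac{p(z',x)-p(z,x)}{(z'-z)(x'-x)}=\frac1t-\frac{p_{xz}}2+tK_1+O(t^2),\qquad t=s'-s.\tag{12}
$$

Taylor expansion along the curve gives

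$$K_1=-\frac h{12}+\frac{p_xp_{xzz}}3-\frac{p_zp_{xxz}}6\simeq-\frac h{12}.$$

As a differential in $r'$, $K$ has a simple pole at $r$. Its only other poles are simple poles at infinity, whose residues do not depend on $r$. Hence $B(r',r)-\partial_sK(r',r)$ is holomorphic in $r'$. Define $B_0$ by $B(r',r)=t^{-2}+B_0+O(t)$. Since $\dot p_{xz}\simeq0$, the value of $B-\partial_sK$ on the diagonal is $\simeq B_0-h/12$.

Any meromorphic function on the curve can be written as $\sum_{k<N}f_k(x)z^k$ with rational $f_k$. Let $\Pi$ keep the polynomial part of each $f_k$. The sheets separate linearly at infinity, so $\Pi$ sends a function that is $O(x^d)$ to a polynomial of degree at most $d$. Also $\Pi\,\partial_sK(\cdot,r)=0$, so $\Pi B(\cdot,r)=B(\cdot,r)-\partial_sK(\cdot,r)$. Varying $m_k=\sum_j\Omega_{kj}\omega_j$ at fixed $x$ gives

$$
\partial_z(m_k\mu/p_z)=\sum_j(\partial_\mu\Omega_{kj})\,\omega_j+R[\mu\,m_kB(r',\cdot)],
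$$

both sides being evaluated at $r'$. Apply $\Pi$, and take the trace over the span of the $m_k$. The left side lowers the degree, so its trace is zero, and we obtain

$$
\partial_\mu\ln\det\Omega=-R[\mu(B_0-h/12)].\tag{13}
$$

With the top degree part fixed, $F$ is proportional to the resultant of $p,p_z,p_x$, and hence to the product of $p_x$ over the branch points. A branch point moves by $\delta x=\mu/p_x$ and $\delta z=(\mu_z-p_{xz}\delta x)/p_{zz}$. Eqs. (9) and (10) then give

$$
\partial_\mu\ln F=-R[\mu h+p_x(p_{xz}\mu_z-p_{zz}\mu_x)]=-R[\mu h].
$$

Combining this with Eq. (13),

$$
\partial_\mu\ln Z=\tfrac12R[\mu(B_0+h/12)].\tag{14}
$$

The function $Z$ is a form of the genus one partition function of matrix models [13].

One more identity is needed:

$$
\mathrm{div}\,(\det\Omega\;\partial_{u\omega_j})=0.\tag{15}
$$

The field here is $\sum_kC_{kj}\,\partial_{um_k}$, where $C$ is the cofactor matrix of $\Omega$ and the fields $\partial_{um_k}$ are constant. Now $\partial_{um_k}\Omega_{li}=\oint_{a_i}\partial_z(um_km_l/p_z)\,ds$ is symmetric in $k$ and $l$, whereas $\partial C_{kj}/\partial\Omega_{li}$ is antisymmetric in them. The divergence therefore vanishes.

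We can now produce new couplings. Let $\Lambda\subset\mathbb R^\ell$ be an integral lattice whose roots $\alpha$, the vectors with $\alpha^2=2$, have the averages

$$
\langle(\alpha\cdot\xi)(\alpha\cdot\eta)\rangle_\alpha=\frac2\ell\,\xi\cdot\eta,\qquad
\langle(\alpha\cdot\xi)^3(\alpha\cdot\eta)\rangle_\alpha=\frac{12}{\ell(\ell+2)}\,\xi^2\,(\xi\cdot\eta).\tag{16}
$$

Both $\sqrt2\,\mathbb Z$ and $\mathbb Z^4$ have this property. Let $\chi$ be a character of $\Lambda^g$ that is trivial on the roots in each factor. For $n\in\Lambda^g$ put

$$c_n=\chi(n)\exp\Big(i\pi\sum_{ij}T_{ij}\,n_i\cdot n_j\Big),\qquad \nu=2\pi i\sum_jn_j\omega_j,$$

and define

$$
\Theta=\sum_nc_n,\qquad M=\sum_nc_n\Big(B+\frac1\ell\,\nu(q)\cdot\nu\Big).\tag{17}
$$

We claim that

$$
D=\Theta\,Z^{\ell+2}|\det\Omega|,\quad W=M/\Theta\qquad\text{have coupling}\qquad\beta=\frac{10-\ell}6 .\tag{18}
$$

The argument is modelled on lattice conformal field theory, where $M$ and the function $Y$ below are correlators of two and three currents. Condition (16) is satisfied by the simply laced members of the exceptional series of Mathur, Mukhi and Sen and of Deligne [14]. We use no result of that theory.

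By Eq. (11), $\partial_\mu c_n=\frac12c_nR[\mu\,\nu^2]$ and $\partial_\mu\nu(q)=R[\mu\,\nu B]$. For the term in $B$ we use the fact that $(|\det\Omega|,B)$ has coupling 2, and for the term in $\nu(q)\cdot\nu$ we use Eq. (15). With Eq. (14), this gives

$$
\frac{\mathrm{div}(D\,\partial_{uW})}{Z^{\ell+2}|\det\Omega|}=2X\Theta+\frac{\ell+2}2\,R\Big[u\Big(\big(B_0+\tfrac h{12}\big)M+\frac S\ell\Big)\Big],\tag{19}
$$

where

$$
S=\sum_nc_n\Big(B\,\nu^2+\frac{(\nu(q)\cdot\nu)\,\nu^2}{\ell+2}\Big).
$$

It remains to show that the functional $R$ in Eq. (19) has the value $-X\Theta/3$.

Let $E$ be the prime form [11], and consider

$$
Y(r,r')=\frac1{E(r,r')^2}\sum_nc_n\Big\langle e^{\alpha\cdot\int_{r'}^r\nu\,ds}\Big(\frac{\alpha\cdot\nu(q)}2+\int_{r'}^rB\,ds\Big)\Big\rangle_\alpha .\tag{20}
$$

Nothing changes when $r$ goes around an $a$-cycle. When it goes around $b_j$, the factor $E^{-2}$ is multiplied by $\exp(2\pi iT_{jj}+4\pi i\int_{r'}^r\omega_j\,ds)$, and the integral of $B$ increases by $2\pi i\,\omega_j(q)$. The total effect on each term is the shift $n_j\to n_j+\alpha$. Thus $Y$ is a single-valued differential in $r$, and it is antisymmetric in $r$ and $r'$ by the symmetry $\alpha\to-\alpha$.

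Expand about the midpoint of $s$ and $s'$, where $E^{-2}=t^{-2}+B_0+O(t^2)$. Eq. (16) yields

$$
Y=-\frac Mt-tY_1+O(t^3),\qquad Y_1=B_0M+\frac{\ddot M}{24}+\frac S\ell .\tag{21}
$$

The quantity we need is therefore $R[u(Y_1+hM/12-\ddot M/24)]$.

As a differential in $r'$, $Y$ has just two poles, both simple. The residue at $r$ is $-M(r)$, so the residue at $q$ is $M(r)$. It follows that

$$
G(r,r')=Y(r,r')+M(r)\,[K(r',r)-K(r',q)]
$$

is holomorphic in $r'$, and so is a polynomial in $(z',x')$ of degree at most $N-3$. The only finite pole of its coefficients is at $r=q$, and has order at most two.

For $|x'|=2|x|\to\infty$, each term of $G$ is $O(x^{2N-5})$. Cauchy's estimates for the coefficients then give $\partial_{z'}G=O(x^{2N-6})$ on the diagonal. So Eq. (10) applies to $u\,\partial_{s'}G$ on the diagonal, and gives zero. Re-expanding Eq. (21) about $s$, this says that

$$
R\big[u\big(-\ddot M/8-Y_1+MK_1-M\,\partial_sK(r,q)\big)\big]=0.\tag{22}
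$$

Three terms can be evaluated by Eq. (10). We use the facts that $uM$ is a polynomial of degree at most $N-1$ and that $uM\,ds=\Theta\,dx$ at $q$. The results are

$$
R[uMK_1]=-\tfrac1{12}R[uMh],\qquad R[uM\,\partial_sK(r,q)]=X\Theta,\qquad R[u\ddot M]=-4X\Theta.\tag{23}
$$

The first follows from $K_1\simeq-h/12$. In the second, $f_2=-uM\,\partial_zK(r,q)$, and $f_2\,ds/p_z$ has residue $-\Theta p_{zz}/2p_z$ at $q$. In the third, write

$$u\ddot M=\frac{d^2(uM)}{ds^2}-2\dot u\dot M-\ddot uM.$$

The first two terms do not contribute. For $\ddot uM$ we have $f_2=-u_xp_{zz}M$, with residue $-2\Theta p_{zz}/p_z$ at $q$, so that $R[\ddot uM]=4X\Theta$.

Eqs. (22) and (23) give $R[u(Y_1+hM/12)]=-X\Theta/2$. The required value is thus $-X\Theta/2+X\Theta/6=-X\Theta/3$. Substitution in Eq. (19) proves Eq. (18).

We apply this result twice. First take $\Lambda=\sqrt2\,\mathbb Z$ and $\chi=1$. Integrating the Fourier series of $\theta$ shows that $\Theta=\vartheta$ and $M=\int\theta^2W_e\,de$. By Eqs. (6) and (7), Eq. (18) then says that

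$$
\int w\,\big[\nabla z_q\cdot\nabla\psi+\tfrac32X\psi\big]\,dH_0\,dV=0\tag{24}
$$

for every smooth $\psi(p)$ with compact support in $F\neq0$. The gradients are with respect to $H_0$. To remove the restriction on the support we need two estimates, and the second application supplies the first of them.

The first estimate is that $w$ is locally square integrable. Take $\Lambda=\mathbb Z^4$, with $\chi$ chosen so that $\Theta=\theta(\varepsilon)^4$. Since $\nabla\theta(\varepsilon)=0$, we have $W=W_\varepsilon$, and Eq. (18) gives coupling 1. This agrees with the real symmetric case, which is an independent check on the constants above.

It follows that the ratio of $\theta(\varepsilon)^4Z^6|\det\Omega|$ to $\rho_\varepsilon$ is annihilated by all the fields $\partial_{uW_\varepsilon}$. These fields span all the $\partial_\mu$. Indeed, $\delta H_0\mapsto\delta p$ is an isomorphism on real symmetric matrices and $\delta p(q)=-p_z\mathrm{Tr}\,P_q\delta H_0$, so the $P_q$ span those matrices. Exchanging $H_0$ and $V$ supplies the remaining directions, and so the ratio is locally constant. It is bounded, because the real symmetric pairs with $F\ne0$ form a semialgebraic set, which has finitely many components.

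Next, Poisson summation and Eq. (2) give the first of the following relations, and expanding the square gives the second:

$$
\theta(e)\le\sum_ne^{-\pi n(\mathrm{Im}\,T)n}\le2^{g/2}\vartheta,\qquad 2^{-g}\sum_\varepsilon\theta(\varepsilon)^2=\vartheta^2 .
$$

Hence $\theta(e)^4\le4^g\sum_\varepsilon\theta(\varepsilon)^4$, and Eq. (7) gives

$$
\int_{Q<L}w^2\,dH_0\,dV\le C\int_{Q<L}\sum_\varepsilon\rho_\varepsilon\,dp .\tag{25}
$$

The right side is a constant times the volume of a ball of real symmetric pairs. In particular the measure (4) is finite and has Gaussian tails.

The second estimate is that, on any bounded set of Hermitian pairs,

$$
\mathrm{vol}\{|\nabla\ln|F||>1/\eta\}\le C\eta^2 .\tag{26}
$$

Fix $V$ with simple spectrum and $F\not\equiv0$. Let $\Sigma$ be the hypersurface $F=0$ in the space of complex matrices $H_0$, which is the complexification of $\mathbb R^d$ with $d=N^2$. The matrices for which some $z-H_0-xV$ has corank at least two form a set of codimension at least two. At a generic point of $\Sigma$ the curve therefore has a singular point, varying holomorphically along $\Sigma$, at which $J=\mathrm{adj}(z-H_0-xV)$ has rank one. Differentiating $p=0$ at that point gives $\mathrm{Tr}\,J\,\delta H_0=0$, so $J$ is normal to $\Sigma$.

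Since $\mathrm{Tr}\,J=p_z=0$ and $J$ has rank one, $\mathrm{Tr}\,J^2=0$. The Hermitian and anti-Hermitian parts of $J$ are thus orthogonal and of equal length. Consequently the projection $\mathrm{Im}:\Sigma\to\mathbb R^d$ has Jacobian $1/2$. Its generic fibres are real algebraic sets of dimension at most $d-2$ and bounded degree, so they have bounded volume in a ball [15]. By the coarea formula, the part of $\Sigma$ with bounded real part and $|\mathrm{Im}|\le2\eta$ has volume at most $C\eta^d$.

On the other hand, a ball of radius $\eta$ centred on $\Sigma$ contains a volume at least $C^{-1}\eta^{2d-2}$ of $\Sigma$, by Lelong's inequality [15]. Integrate the volume of $\Sigma$ in a ball of radius $2\eta$ over the real centres lying within $\eta$ of $\Sigma$. The two bounds show that these centres fill a volume at most $C\eta^{2d}/\eta^{2d-2}=C\eta^2$, uniformly in $V$. Finally, if $|\nabla\ln|F||>\deg F/\eta$, then $F$ has a complex root within $\eta$ on the line through the point in the direction of the gradient. This proves Eq. (26).

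Let $f$ be a symmetric polynomial in the eigenvalues of $H_0+xV$, and let $\psi(p)$ be smooth with compact support. Take a smooth function $\zeta$ that is $0$ below $-2$ and $1$ above $-1$, and put $\zeta_k=\zeta(k^{-1}\ln|F|)$. Apply Eq. (24) to the $i$th level with the test function $\zeta_k\psi\,\partial_if$, and sum over $i$. The only term containing a derivative of the cutoff is $\int w\psi\,\nabla f\cdot\nabla\zeta_k$.

On the support of this term, $|\nabla\ln|F||\le Ce^{2k}$. Eq. (26) therefore gives $\int|\nabla\zeta_k|^2\le C/k$ on bounded sets. By Eq. (25) and the Schwarz inequality, the term tends to zero as $k\to\infty$. Hence, with $\beta=3/2$,

$$
\int w\,[\nabla_{H_0}f\cdot\nabla_{H_0}\psi+\psi\,\mathcal Lf]=0,\qquad
\int w\,[\nabla_Vf\cdot\nabla_V\psi+x^2\psi\,\mathcal Lf]=0.\tag{27}
$$

The second formula is the first with $H_0$ and $V$ exchanged. By dominated convergence, both hold when $\psi$ is $e^{-Q/2}$ times a polynomial in the coefficients of $p$.

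Dyson's equation now follows quickly. In the second formula take $\psi=f_0\,e^{-Q/2}$, where $f_0$ is a symmetric polynomial in the eigenvalues of $H_0$. Since $\nabla_V\psi=-V\psi$ and $V\cdot\nabla_Vf=x\,\partial_xf$, we find

$$
\frac{d}{d(x^2/2)}\,\big\langle f_0\,f(H_0+xV)\big\rangle=\big\langle f_0\,(\mathcal Lf)(H_0+xV)\big\rangle .\tag{28}
$$

The operator $\mathcal L$ lowers the degree of symmetric polynomials by two, so these equations determine all mixed moments. Because the tails are Gaussian, the moments determine the joint law. Given $H_0$, the spectrum of $H_0+xV$ is therefore distributed as the unconfined Dyson process at time $x^2/2$. Setting $x=\tan\phi$ and multiplying by $\cos\phi=e^{-\tau}$ turns this into the solution of Eq. (1), which proves (i).

The first formula of Eq. (27), at $x=0$ and with $\psi=e^{-Q/2}$, gives $\langle\mathcal Lf\rangle=\langle\sum_i\lambda_i\partial_if\rangle$. This recursion fixes the moments of the spectrum of $H_0$. They are those of the equilibrium density, proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^{3/2}e^{-\sum\lambda_i^2/2}$. Thus (ii) holds for $\bar\phi=0$. The measure (4) is invariant under rotations of $(H_0,V)$, so (ii) holds for every $\bar\phi$. This completes the proof.

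A simple illustration is $N=2$, where the traceless parts of $H_0$ and $V$ are vectors $\mathbf h$ and $\mathbf v$ in three dimensions. Here $w\propto|\mathbf h\times\mathbf v|^{-1/2}$. The Gram matrix of the two vectors then has the Wishart distribution with $5/2=\beta+1$ degrees of freedom, as it should. For general $N$, the equality in (ii) is exact and so persists in any scaling limit. In particular, the parametric density correlator $k(x;\omega)$ of Ref. [2], computed in the ensemble (4), is the space-time density correlator of the Calogero gas at $\beta=3/2$.

Correlations at three or more parameter values are not those of Brownian motion, just as at the classical couplings, because $\mathrm{Tr}(H_0+xV)$ is linear in $x$. They are given instead by Eq. (5), and they obey a Fokker–Planck equation of their own. Let $\lambda_{ai}$ be the levels of $H_0+\xi_a\sqrt{2\tau}\,V$ for distinct numbers $\xi_a$. Let $\Phi$ be a polynomial that is symmetric in each group of levels. Writing $\Phi$ as a sum of products and applying Eq. (27) to each factor gives

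$$
\frac{d\langle\Phi\rangle}{d\tau}=\Big\langle\sum_{ai,bj}\xi_a\xi_b\,O_{ai,bj}\frac{\partial^2\Phi}{\partial\lambda_{ai}\partial\lambda_{bj}}+\beta\sum_{a,\,i\ne j}\frac{\xi_a^2}{\lambda_{ai}-\lambda_{aj}}\frac{\partial\Phi}{\partial\lambda_{ai}}\Big\rangle .\tag{29}
$$

Here $O$ is the mean overlap of the two eigenvectors given the curve. It is Eq. (6) with $W_e$ replaced by $M/\vartheta$. The equation is closed once there are $N+1$ values $\xi_a$, since their levels determine the curve. Taking $w=1$ gives the same equation for the Gaussian unitary ensemble, with $\beta=2$ and $W_e$ replaced by $B$.

We have shown that the correspondence between quenched level dynamics and the Calogero model is not confined to the three classical couplings. It holds at $\beta=3/2$, for every $N$ and every pair of parameter values, at the price of an explicit weight that correlates $H_0$ and $V$. The local identity (18) applies equally to the root lattices $A_2$, $E_6$, $E_7$ and $E_8$, for which it gives $\beta=4/3$, $2/3$, $1/2$ and $1/3$. For these we have not established the positivity and boundary estimates that a complete proof requires, and we make no claim about the corresponding ensembles. We also leave open whether the two-parameter correspondence holds for every $\beta$.
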